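# A short proof of Zambotti's convergence theorem for gradient diffusions in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zambotti (2006) proved that reversible gradient diffusions in a Hilbert space converge if their semigroups are uniformly Lipschitz and their invariant measures converge together with their integration by parts formulae. We give a short proof of the full theorem. It rests on two elementary estimates and one extraction of a subsequence. It uses no resolvents, no stochastic calculus, no limits of signed measures and no Mosco convergence. The same proof removes one hypothesis and gives convergence of the stationary processes in the norm topology of the state space.

## 1. The theorem

Let $H$ be a real separable Hilbert space with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. We use the following notation.

- $\mu(f)=\int f\,d\mu$, and $\partial_h$ is the derivative in the direction $h$.
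- $[f]$ is the Lipschitz constant of $f$. The space $\mathrm{Lip}(S)$ of bounded Lipschitz functions on $S$ has norm $\|f\|_{\rm Lip}=\|f\|_\infty+[f]$.
- As in [Z], $C_b$ consists of the bounded uniformly continuous functions. Functions in $C_b^1$ also have a bounded uniformly continuous Fréchet derivative.
- For $D\subset H$, $\mathrm{Exp}_D$ is the span of the functions $\cos\langle h,\cdot\rangle$ and $\sin\langle h,\cdot\rangle$ with $h\in D$.

For each $n$, let $H_n\subset H$ be a closed affine subspace and $V_n$ its space of directions, so that $V_n=H_n$ if $H_n$ is linear. The space $V_n$ carries a scalar product $\langle\cdot,\cdot\rangle_n$, with gradient $\nabla_n$, such that for a fixed $c\ge1$,
$$c^{-1}|h|\le |h|_n\le c|h|,\qquad h\in V_n .$$
Let $\nu^n$ be a probability measure with convex support $K_n\subset H_n$, and let $\Pi_n:H\to K_n$ be the nearest-point projection. Let $X^n$ be a continuous Markov process in $K_n$, with transition kernels $p^n_t(x,\cdot)$ and semigroup $P^n_t$. We assume:

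**(A1)** $[P^n_tf]\le c[f]$ for all $f\in\mathrm{Lip}(K_n)$ and $t\geq 0$.

**(A2)** The form $\mathcal E^n(u,v)=\frac12\nu^n(\langle\nabla_nu,\nabla_nv\rangle_n)$ on $C^1_b(H_n)$ is closable in $L^2(\nu^n)$. Its closure is a Dirichlet form with semigroup $P^n_t$.

**(A3)** $\nu^n$ converges weakly on $H$ to a probability measure $\nu$ with convex support $K$.

**(A4)** For each $h$ in a dense set $D\subset H$ there are $h_n\in V_n$ with $h_n\to h$ such that
$$\langle h_n,k_n\rangle_n\to\langle h,k\rangle\quad\text{whenever } V_n\ni k_n\to k .\tag{1}$$
Moreover, there are finite signed measures $\Sigma_n$ on $H_n$ such that
$$\nu^n(\partial_{h_n}v)=-\Sigma_n(v)\quad\text{for } v\in C^1_b(H_n),\qquad M:=\sup_n|\Sigma_n|(H_n)<\infty .\tag{2}$$

Hypotheses 1 and 2 of [Z] imply (A1)–(A4). In place of $M<\infty$, they require that $\Sigma_n$ converge on $C_b(H)$ to a finite signed measure and that $(|\Sigma_n|)_n$ be tight [Z, (2.5), (2.6)]. The first requirement gives $M<\infty$ by the Banach–Steinhaus theorem. We never use the second.

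**Theorem.** *Assume (A1)–(A4). Given $x\in K$, let $x_n=\Pi_nx$, or let $x_n\in K_n$ be any other sequence converging to $x$.*

1. *There is a semigroup $(P_t)_{t\ge0}$ on $C_b(H)$ such that $P^n_t\varphi(x_n)\to P_t\varphi(x)$ for all $\varphi\in C_b(H)$, $x\in K$ and $t\ge0$. Moreover, $[P_t\varphi]\le c[\varphi]$ for $\varphi\in\mathrm{Lip}(H)$.*

2. *For each $x\in K$ there is a Markov process $X$ in $K$, started at $x$, with transition semigroup $P_t$. Moreover, $P_t\varphi(x)\to\varphi(x)$ as $t\to0$, for $\varphi\in C_b(H)$.*

3. *For $x\in K$, $\varphi_1,\dots,\varphi_m\in C_b(H)$ and $0\le t_1\le\dots\le t_m$,*
$$\mathbb E_{x_n}\big[\varphi_1(X^n_{t_1})\cdots\varphi_m(X^n_{t_m})\big]\to\mathbb E_x\big[\varphi_1(X_{t_1})\cdots\varphi_m(X_{t_m})\big].$$

4. *The form $\mathcal E(u,v)=\frac12\nu(\langle\nabla u,\nabla v\rangle)$ on $\mathrm{Exp}_D$ is closable in $L^2(\nu)$. Its closure is a Dirichlet form with semigroup $P_t$. Every $\varphi\in\mathrm{Lip}(H)$ lies in its domain, and $\mathcal E(\varphi,\varphi)\le\frac12[\varphi]^2$.*

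5. *The law $Q^n$ of the stationary process $X^n$, started from $\nu^n$, converges weakly on $C([0,\infty);H)$ to the law of the stationary Markov process with semigroup $P_t$ and initial law $\nu$.*

This contains all five assertions of [Z, Theorem 2.1].

## 2. Previous work and what is new

The only earlier proof I know of the full theorem is Zambotti's [Z, Sections 4–5]. The closest related results have different hypotheses.

- Ambrosio, Savaré and Zambotti [ASZ] dispense with integration by parts when the $\nu^n$ are log-concave, which is not assumed here. Their proof uses Wasserstein gradient flows. Their path-space convergence is for the weak topology of $H$.
- Labbé, Laslier, Toninelli and Zambotti [LLTZ] extend the resolvent method of [Z] to discrete and non-reversible approximations. Their general theorem assumes tightness, existence of the limit process and a characterization of its resolvent. Here the limit must be constructed and identified, and tightness must be proved.
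- Criteria in the Mosco–Kuwae–Shioya framework [KS] are given in [K, GW, T]. For infinite-dimensional gradient forms they typically require a condition of Markov uniqueness type on the limit.

**The main contribution is the simpler proof.** Zambotti constructs the limit resolvent first and recovers the form, the semigroup and the kernels from it. We take a limit of the stationary path laws, from which (A1) gives the kernels directly. We then show that the small-time difference quotients of $P_t^n$ approximate $\mathcal E^n$ on test functions with error $O(t^{1/4})$, uniformly in $n$. This identifies the limit, and closability comes with it.

| Task | In [Z] | Here |
|---|---|---|
| Increment bound for tightness | Lyons–Zheng decomposition and Burkholder–Davis–Gundy, in an auxiliary space | Gronwall's inequality |
| Subsequences | For resolvents, path laws and semigroups | For path laws only |
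| Integration by parts | Limits of signed measures, then weak gradients of Lipschitz functions | One inequality at fixed $n$ |
| Closability | An auxiliary domain spanned by limits of resolvents | Restriction of a closed form |
| Density of test functions | A five-index approximation, stated without proof | One sequence of Fejér means |
| Semigroup convergence and kernels | Powers of resolvents, spectral measures, Stone–Weierstrass, conditioning | One Cauchy sequence of probability measures |

Two improvements need no extra work. The tightness hypothesis on $|\Sigma_n|$ disappears. Also, assertion 5 holds in the norm of $H$, whereas in infinite dimension [Z] obtains it in a larger Hilbert space.

Several ideas are borrowed. Combining (A1) with integration by parts against trigonometric functions of $\langle h_n,\cdot\rangle_n$ is Zambotti's idea, as is passing through Lipschitz functions to obtain a core. Lemma 2 is the exponential-weight argument of Gaffney and Davies [Ga, Da]. Reducing tightness to real-valued functions is classical [J]. Lemma 4 applies Glaeser's inequality [Gl] for nonnegative functions, in the spirit of the Hardy–Landau–Littlewood inequalities for measures [BS]. Everything we need from these sources is proved below.

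## 3. Preliminaries

We use the theorems of Prokhorov and Fejér, Kolmogorov's extension theorem, and the following textbook facts.

**Closed forms** [FOT, §§1.3–1.4]. A strongly continuous symmetric contraction semigroup $T_t$ on $L^2$ corresponds to a closed form $\mathcal F$, and each determines the other. The form is a Dirichlet form if $T_t$ is Markovian. Its domain $\operatorname{Dom}\mathcal F$ is a Hilbert space for the form norm $(\|u\|_2^2+\mathcal F(u,u))^{1/2}$.

- **(F1)** $\mathcal F(u,u)=\lim_{t\downarrow0}t^{-1}(u-T_tu,u)$. The limit is finite exactly when $u\in\operatorname{Dom}\mathcal F$.
- **(F2)** For $u,v\in\operatorname{Dom}\mathcal F$ and $t>0$, the derivative $\frac{d}{dt}T_tu$ exists in $L^2$ and $(\frac d{dt}T_tu,v)=-\mathcal F(T_tu,v)$. Also $\|u-T_tu\|_2^2\le t\,\mathcal F(u,u)$.
- **(F3)** For $t>0$, $T_t:L^2\to\operatorname{Dom}\mathcal F$ is bounded. For $u\in\operatorname{Dom}\mathcal F$, $T_tu\to u$ in form norm as $t\downarrow0$.
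- **(F4)** For any closed form, if $u_m\to u$ in $L^2$ and $\mathcal F(u_m,u_m)\le a$, then $u\in\operatorname{Dom}\mathcal F$, $\mathcal F(u,u)\le a$, and $u_m\to u$ weakly in $\operatorname{Dom}\mathcal F$.

**Continuous paths.** For fixed $T$, let $\operatorname{osc}_\delta(\omega)$ be the supremum of $|\omega_t-\omega_s|$ over $s,t\le T$ with $|t-s|\le\delta$.

- **(P1)** If a continuous real process satisfies $\mathbb E|Y_t-Y_s|^4\le A|t-s|^2$, then $\mathbb E\operatorname{osc}_\delta(Y)\le B\delta^{1/5}$ with $B=B(A,T)$. This is Kolmogorov's estimate [RY, Theorem I.2.1 and its proof].
- **(P2)** By Arzelà–Ascoli, laws $Q^n$ on $C([0,\infty);H)$ are tight if their marginals at each time are tight and $\lim_{\delta\downarrow0}\sup_nQ^n(1\wedge\operatorname{osc}_\delta)=0$ for each $T$.

**Weak convergence** [Du, Chapter 11]. Weak convergence of probability measures on $H$ is metrized by the complete metric
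$$\beta(\mu,\mu')=\sup\{|\mu(f)-\mu'(f)|:\|f\|_{\rm Lip}\le1\}.$$
For uniformly bounded Borel functions $f_n$ on $K_n$ and $f$ on $K$, write $f_n\rightsquigarrow f$ if $f_n(x_n)\to f(x)$ whenever $K_n\ni x_n\to x\in K$. This relation is preserved by sums and products. For probability measures $\mu_n$ on $K_n$ and $\mu$ on $K$, Skorokhod's representation and bounded convergence give
$$\mu_n\to\mu\text{ weakly},\quad f_n\rightsquigarrow f\qquad\Longrightarrow\qquad\mu_n(f_n)\to\mu(f).\tag{3}$$

We also need one approximation lemma. Fix an orthonormal basis $(e_j)$ of $H$ and put $x^{(m)}=\sum_{j\le m}\langle e_j,x\rangle e_j$. In finite dimension, the index $j$ stops at $\dim H$.

**Lemma 1.** *Every Lipschitz function $f:H\to\mathbb R$ is a pointwise limit of functions $f_m\in\mathrm{Exp}_H$ with $[f_m]\le[f]$ and $\|f_m\|_\infty\le\|f\|_\infty$. The last norm may be infinite.*

*Proof.* Let $\tau_m$ be the $4m$-periodic, 1-Lipschitz triangular wave with $\tau_m(s)=s$ on $[-m,m]$. The function
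$$g_m(s)=f\Big(\sum_{j\le m}\tau_m(s_j)e_j\Big)$$
is periodic in each variable, $[f]$-Lipschitz and bounded by $\|f\|_\infty$. Its Fejér means are trigonometric polynomials converging to it uniformly. They are averages of translates of $g_m$, so they obey the same two bounds.

Choose a Fejér mean within $1/m$ of $g_m$, and evaluate it at $s_j=\langle e_j,x\rangle$ to define $f_m(x)$. Then $|f_m(x)-f(x^{(m)})|\le1/m$ for $m\ge|x|$. ∎

For $f\in C^1_b(H)$ we have $|\nabla_nf|_n\le c[f]$. Lemma 1 and (F4) therefore give
$$\mathrm{Lip}(H)\subset\operatorname{Dom}\mathcal E^n,\qquad\mathcal E^n(f,f)\le\tfrac12c^2[f]^2 .\tag{4}$$

## 4. First estimate: increments and tightness

**Lemma 2.** *For every 1-Lipschitz $f:H\to\mathbb R$ and all $n,s,t$,*
$$Q^n\big(|f(\omega_t)-f(\omega_s)|^4\big)\le40c^4|t-s|^2 .$$

*Proof.* By stationarity we may take $s=0<t$. By Lemma 1 and Fatou's lemma we may take $f\in C^1_b(H)$. Let $\lambda\in\mathbb R$ and $w=e^{-\lambda f}$. For $u\in C^1_b(H_n)$,
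$$2\mathcal E^n(u,w^2u)=\nu^n\big(|\nabla_n(wu)|_n^2-u^2|\nabla_nw|_n^2\big)\ge-c^2\lambda^2\,\nu^n(w^2u^2).$$
Multiplication by $w^2$ is bounded for the form norm, so the inequality extends to all $u\in\operatorname{Dom}\mathcal E^n$.

Take $u_t=P^n_t(1/w)$. By (F2),
$$\frac d{dt}\nu^n(w^2u_t^2)=-2\mathcal E^n(u_t,w^2u_t)\le c^2\lambda^2\,\nu^n(w^2u_t^2).$$
Since $wu_0=1$, Gronwall's inequality gives
$$Q^n\big(e^{\lambda(f(\omega_t)-f(\omega_0))}\big)=\nu^n(wu_t)\le\nu^n(w^2u_t^2)^{1/2}\le e^{c^2\lambda^2t/2}.$$
Choose $\lambda=\pm1/(c\sqrt t)$, and use $z^4\le24\cosh z$ and $24\sqrt e<40$. ∎

**Proposition 3.** *The laws $Q^n$ are tight on $C([0,\infty);H)$.*

*Proof.* The marginals $\nu^n$ are tight by (A3). The 1-Lipschitz functions $r_m(x)=1\wedge|x-x^{(m)}|$ tend to $0$ uniformly on compact sets. Hence $a_m:=\sup_n\nu^n(r_m)\to0$.

Fix $T$. For any $\delta,\eta>0$ and any path $\omega$,
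$$1\wedge\operatorname{osc}_\delta(\omega)\le\sum_{j\le m}\operatorname{osc}_\delta(\langle e_j,\omega\rangle)+2\sup_{t\le T}r_m(\omega_t),$$
$$\sup_{t\le T}r_m(\omega_t)\le\operatorname{osc}_\eta(r_m\circ\omega)+\sum_{0\le k\le T/\eta}r_m(\omega_{k\eta}).$$
By Lemma 2, (P1) applies to every 1-Lipschitz function of the path with one and the same constant $B$. Therefore
$$\sup_nQ^n(1\wedge\operatorname{osc}_\delta)\le mB\delta^{1/5}+2B\eta^{1/5}+2(1+T/\eta)\,a_m .$$
Let $\delta\to0$, then $m\to\infty$, then $\eta\to0$, and apply (P2). ∎

## 5. Second estimate: small times, uniformly in $n$

Fix $h\in D$, and let $h_n$, $\Sigma_n$ and $M$ be as in (A4). The next lemma is our only use of integration by parts.

**Lemma 4.** *For $v\in C^1_b(H_n)$,*
$$\nu^n(\partial_{h_n}v)^2\le4M\,\|\partial_{h_n}v\|_\infty\,\nu^n(|v|).$$

*Proof.* Put $L=\|\partial_{h_n}v\|_\infty$ and $G(s)=\nu^n(v(\cdot+sh_n))$. By (2), $G'(s)=-\Sigma_n(v(\cdot+sh_n))$, so $G'$ is $ML$-Lipschitz. If $v\ge0$, then
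$$0\le G(s)\le G(0)+sG'(0)+\tfrac12MLs^2\qquad\text{for all }s\in\mathbb R .$$
Thus $G'(0)^2\le2ML\,G(0)$, that is, $\nu^n(\partial_{h_n}v)^2\le2ML\,\nu^n(v)$.

A general $v$ is the difference of the nonnegative functions $v_\pm=\frac12(\sqrt{v^2+\varepsilon^2}\pm v)\in C_b^1(H_n)$, which satisfy $|\partial_{h_n}v_\pm|\le L$. Using $(a-b)^2\le 2a^2+2b^2$, we get
$$\nu^n(\partial_{h_n}v)^2\le4ML\,\nu^n\big(\sqrt{v^2+\varepsilon^2}\big).$$
Let $\varepsilon\to0$. ∎

Let $\pi_n$ be the orthogonal projection of $H$ onto $V_n$. Fix $\theta\in\mathbb R$ and put
$$\ell(x)=\langle h,x\rangle+\theta,\qquad\ell_n(x)=\langle h_n,\pi_nx\rangle_n+\theta .$$
Then $\nabla_n\ell_n=h_n$. Every element of the dense set $D$ is a limit of vectors in $V_n$, so $\pi_n\to I$ strongly. Consequently (1) gives
$$\ell_n(x_n)\to\ell(x)\quad\text{whenever }x_n\to x.\tag{5}$$

**Proposition 5.** *For each $f\in C^1_b(H)$ there is a constant $C$ such that, for all $n$ and all $t>0$,*
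$$\Big|\frac1t\,\nu^n\big((f-P^n_tf)\sin\ell_n\big)-\frac12\,\nu^n\big(\partial_{h_n}f\,\cos\ell_n\big)\Big|\le Ct^{1/4}.\tag{6}$$

*Proof.* For $u\in C^1_b(H)$, the product rule gives
$$2\mathcal E^n(u,\sin\ell_n)=\nu^n(\partial_{h_n}u\,\cos\ell_n)=\nu^n\big(\partial_{h_n}(u\cos\ell_n)\big)+|h_n|_n^2\,\nu^n(u\sin\ell_n).$$
Apply Lemma 4 to $v=u\cos\ell_n$. Since $|h_n|$ and $|h_n|_n$ are bounded and $\nu^n(|u|)\le\|u\|_{\rm Lip}$, we obtain
$$\mathcal E^n(u,\sin\ell_n)^2\le C_1\|u\|_{\rm Lip}\,\nu^n(|u|),\tag{7}$$
with $C_1$ independent of $n$ and $u$. By Lemma 1 and (F4), (7) extends to all $u\in\mathrm{Lip}(H)$.

Take $u=f-(P^n_sf)\circ\Pi_n$. As $\Pi_n$ is 1-Lipschitz, (A1) gives $\|u\|_{\rm Lip}\le(1+c)\|f\|_{\rm Lip}$. By (F2) and (4), $\nu^n(|u|)\le c[f]\sqrt s$. Hence
$$|\mathcal E^n(P^n_sf,\sin\ell_n)-\mathcal E^n(f,\sin\ell_n)|\le Cs^{1/4}.$$
Average over $s\in(0,t)$. This gives (6), because by (F2)
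$$\int_0^t\mathcal E^n(P^n_sf,\sin\ell_n)\,ds=\nu^n\big((f-P^n_tf)\sin\ell_n\big).\qquad∎$$

## 6. Proof of the theorem

By Proposition 3, the sequence $(Q^n)$ is relatively compact. In Steps 1–4 we work along an arbitrary subsequence on which $Q^n\to Q$ weakly. Under $Q$, each $\omega_t$ has law $\nu$.

**Step 1. The transition kernels converge.** Fix $x\in K$ and $\varepsilon>0$, and let $g(y)=(\varepsilon-|y-x|)^+$. By (A3), $\nu^n(g)\to\nu(g)>0$. Since $\varepsilon$ is arbitrary, this shows in particular that $\Pi_nx\to x$.

For large $n$, define probability measures by
$$\mu^{n,\varepsilon}_t(\varphi)=\frac{Q^n\big(g(\omega_0)\varphi(\omega_t)\big)}{\nu^n(g)}=\frac{\nu^n(g\,P^n_t\varphi)}{\nu^n(g)},\qquad
\mu^\varepsilon_t(\varphi)=\frac{Q\big(g(\omega_0)\varphi(\omega_t)\big)}{\nu(g)} .$$
Then $\mu^{n,\varepsilon}_t\to\mu^\varepsilon_t$ weakly.

Let $K_n\ni x_n\to x$. The measure $\mu_t^{n,\varepsilon}$ is an average of the measures $p^n_t(y,\cdot)$ with $|y-x|<\varepsilon$. So (A1) gives
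$$\beta\big(p^n_t(x_n,\cdot),\mu^{n,\varepsilon}_t\big)\le c(\varepsilon+|x_n-x|).$$
As $\varepsilon$ is arbitrary, $p^n_t(x_n,\cdot)$ is a $\beta$-Cauchy sequence. Its limit is a probability measure $p_t(x,\cdot)$ satisfying
$$\beta\big(p_t(x,\cdot),\mu^\varepsilon_t\big)\le c\varepsilon\qquad\text{for all }t\ge0,\ \varepsilon>0 .$$
The measures $\mu^\varepsilon_t$ do not depend on $(x_n)$, are carried by the closed set $K$, and are weakly continuous in $t$. Their uniform limit $p_t(x,\cdot)$ has the same three properties. Clearly $p_0(x,\cdot)=\delta_x$.

Let $\Pi$ be the nearest-point projection onto $K$. Set $P_0=I$ and
$$P_t\varphi(x)=\int\varphi(y)\,p_t(\Pi x,dy),\qquad t>0,\ x\in H .$$
Passing to the limit in (A1) gives $[P_t\varphi]\le c[\varphi]$ for $\varphi\in\mathrm{Lip}(H)$. Thus $p_t(x,\cdot)$ is weakly continuous in $x$, and so it is a Borel kernel. Since $\mathrm{Lip}(H)$ is uniformly dense in $C_b(H)$, the operator $P_t$ acts on $C_b(H)$.

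**Step 2. The limit is a symmetric Markov process.** By Step 1 and (3),
$$f_n\rightsquigarrow f\quad\Longrightarrow\quad P^n_tf_n\rightsquigarrow P_tf .\tag{8}$$
Taking $f_n=P^n_s\varphi$ gives $P_{t+s}\varphi=P_tP_s\varphi$ on $K$, and hence on $H$. Kolmogorov's extension theorem now provides a Markov process $X$ in $K$ with kernels $p_t$, for every initial law. This proves assertions 1 and 2 along the subsequence.

Iterating (8) gives
$$P^n_{t_1}\big(\varphi_1P^n_{t_2-t_1}(\varphi_2\cdots P^n_{t_m-t_{m-1}}\varphi_m)\big)\rightsquigarrow P_{t_1}\big(\varphi_1P_{t_2-t_1}(\varphi_2\cdots P_{t_m-t_{m-1}}\varphi_m)\big),$$
which is assertion 3. Integrating against $\nu^n$ and using (3), we see that $Q$ has the finite-dimensional distributions of $X$ started from $\nu$. This is assertion 5 along the subsequence.

In the same way, the symmetry of $P^n_t$ passes to the limit: $\nu(\psi P_t\varphi)=\nu(\varphi P_t\psi)$ for $\varphi,\psi\in C_b(H)$. So $P_t$ defines a symmetric Markov semigroup of contractions on $L^2(\nu)$. It is strongly continuous by assertion 2 and bounded convergence. Let $\mathcal F$ be its Dirichlet form.

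**Step 3. The form $\mathcal F$ extends $\mathcal E$.** Let $f\in C^1_b(H)$. Then $P^n_tf\rightsquigarrow P_tf$ and $\partial_{h_n}f\rightsquigarrow\partial_hf$. By (3) and (5), we may let $n\to\infty$ in (6):
$$\big|t^{-1}\nu\big((f-P_tf)\sin\ell\big)-\mathcal E(f,\sin\ell)\big|\le Ct^{1/4}.$$
The functions $\sin\ell$, with $h\in D$ and $\theta\in\mathbb R$, span $\mathrm{Exp}_D$. By linearity, for $f\in\mathrm{Exp}_D$,
$$\lim_{t\downarrow0}t^{-1}\nu\big((f-P_tf)f\big)=\mathcal E(f,f).$$
By (F1) and polarization, $\mathrm{Exp}_D\subset\operatorname{Dom}\mathcal F$ and $\mathcal F=\mathcal E$ on $\mathrm{Exp}_D$. Thus $\mathcal E$ is closable. Its closure is the restriction of $\mathcal F$ to $\mathcal D$, the closure of $\mathrm{Exp}_D$ in $\operatorname{Dom}\mathcal F$.

**Step 4. The domains agree.** If $D\ni k_j\to k\in H$, then the functions $\sin(\langle k_j,\cdot\rangle+\theta)$ and their gradients converge boundedly and pointwise. They are therefore Cauchy in form norm. Hence $\mathrm{Exp}_H\subset\mathcal D$, and $\mathcal F(f,f)=\frac12\nu(|\nabla f|^2)$ for $f\in\mathrm{Exp}_H$. Lemma 1 and (F4), applied to the closed form $(\mathcal F,\mathcal D)$, give
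$$\mathrm{Lip}(H)\subset\mathcal D,\qquad\mathcal F(\varphi,\varphi)\le\tfrac12[\varphi]^2\quad\text{for }\varphi\in\mathrm{Lip}(H).$$

For $t>0$, $P_t$ maps the dense subspace $\mathrm{Lip}(H)$ of $L^2(\nu)$ into $\mathrm{Lip}(H)\subset\mathcal D$. By (F3), it maps all of $L^2(\nu)$ into $\mathcal D$. By (F3) again, every $u\in\operatorname{Dom}\mathcal F$ is the form-norm limit of $P_tu\in\mathcal D$. So $\mathcal D=\operatorname{Dom}\mathcal F$, which proves assertion 4.

**Step 5. The whole sequence converges.** The form $\mathcal F$ is the closure of $(\mathcal E,\mathrm{Exp}_D)$, so it does not depend on the subsequence. For $\varphi\in C_b(H)$ it determines $P_t\varphi$ $\nu$-almost everywhere, and hence everywhere on $K$ by continuity. It therefore determines the kernels $p_t$ and the law $Q$.

The relatively compact sequence $(Q^n)$ thus has a single limit point, so it converges. Steps 1–4 now apply to the whole sequence, and the theorem is proved. ∎
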